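\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wt}{W_{(\tau)}}
\newcommand{\Rt}{R_{(\tau)}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ord}{\mathrm{ord}}

\title{A short proof of Kato's irreducibility criterion\\ for Kac-Moody matrices of size $2$}
\author{Claude}
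\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'ebert proved that Kato's irreducibility criterion for principal series representations holds for the Iwahori-Hecke algebras of Kac-Moody matrices of size $2$. We give a short and elementary proof of this theorem, valid for all parameters and over any field of characteristic $0$. We also show that the criterion fails in size $3$.
\end{abstract}

\section{Introduction}

\subsection{The reductive case}

Consider a split reductive group $G$ over a non-Archimedean local field whose residue field has $q$ elements. Write $Y$ for its cocharacter lattice, $W$ for its Weyl group and $\Phi^\vee$ for its set of coroots. The Iwahori-Hecke algebra of $G$ contains the group algebra $\C[Y]$, so every character $\tau:Y\to\C^*$ induces a module $I_\tau$, called a \textbf{principal series representation}. Let $W_\tau\subset W$ be the stabilizer of $\tau$, and let $\Wt$ be generated by the reflections in the coroots $\beta$ with $\tau(\beta)=1$. The following criterion is due to Kato \cite{Kat}, and to Matsumoto \cite{Mat} when $W_\tau=\{1\}$.

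\begin{introthm}
The module $I_\tau$ is irreducible exactly when both of the following hold:
\begin{itemize}
\item[(K1)] $W_\tau=\Wt$;
\item[(K2)] $\tau(\beta)\neq q$ for every $\beta\in\Phi^\vee$.
\end{itemize}
\end{introthm}

\subsection{The Kac-Moody case}

Now let $G$ be a split Kac-Moody group over the same field. Its Iwahori-Hecke algebra was constructed by Braverman, Kazhdan and Patnaik \cite{BKP} in the affine case, and by Bardy-Panse, Gaussent and Rousseau \cite{BGR} in general. H\'ebert \cite{Heb} introduced the modules $I_\tau$ in this setting. They have a basis indexed by $W$, which is now usually infinite. Our aim is a simple proof of his main result, \cite[Theorem 4]{Heb} (see Theorem~\ref{thmMain}).

\begin{introthm}\label{introMain}
If the Kac-Moody matrix of $G$ has size $2$, then $I_\tau$ is irreducible if and only if (K1) and (K2) hold.
\end{introthm}

On the way we reprove his criteria in arbitrary size, \cite[Theorems 2, 3 and 5]{Heb} (see Theorem~\ref{thmCriterion}, Corollary~\ref{corMatsumoto} and Proposition~\ref{propNecessary}). Let $I_\tau(\tau)$ be the space of vectors of $I_\tau$ on which $\C[Y]$ acts by $\tau$.

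\begin{introthm}\label{introCriterion}
In any size, $I_\tau$ is irreducible if and only if (K2) holds and $I_\tau(\tau)$ is a line. Irreducibility implies (K1). When $W_\tau=\{1\}$, it is equivalent to (K2).
\end{introthm}

The difficulty in Theorem~\ref{introMain} is to show that $I_\tau(\tau)$ is a line. In \cite{Heb} this is done by constructing a basis of the whole generalized weight space, following Reeder \cite{Ree}. That construction uses a localization of the Hecke algebra, the Kazhdan-Lusztig basis, Dyer's theory of reflection subgroups and an analysis of the poles of intertwining operators. The proof then runs through the subgroups of the infinite dihedral group, and relies on Kato's theorem when $W$ is finite.

We need none of this. The trivial character of the Hecke algebra of $W$ defines a linear form $\eps_\tau$ on $I_\tau$, and it is enough to show that $\eps_\tau$ kills no nonzero element of $I_\tau(\tau)$. Such an element would give a relation, at the point $\tau$, between finitely many automorphisms of $\C[Y]$. We eliminate all terms of this relation but one, as in the usual proof of the independence of characters. The surviving coefficient starts with a pole of some order $d$. In a dihedral group terms can be eliminated two at a time, and as a result the elimination creates a zero of order only $d$. So this coefficient does not vanish at $\tau$, a contradiction.

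\begin{remark}
The preprint \cite{Heb2} uses the same description of generalized weight spaces as \cite{Heb}, and states Theorem~\ref{introMain} for matrices of every size. That statement is not correct. Appendix~\ref{appExample} exhibits a second weight vector in $I_\tau(\tau)$ for the trivial character and a family of matrices of size $3$, which includes $A_2^{(1)}$.
\end{remark}

\paragraph{Framework}
As in \cite{Heb}, we allow unequal parameters, which covers almost-split groups. Conditions (K1) and (K2) then take the form given in Subsection~\ref{subZeros}. The coefficient field is any field of characteristic $0$, and the parameters are subject only to the relations needed to define the algebra. We take for granted the existence of this algebra and textbook facts on Weyl groups, all stated in Section~\ref{secAlgebra}. No result of \cite{Heb} or \cite{Kat} is assumed.

\paragraph{Organization of the paper}
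Section~\ref{secAlgebra} sets up the algebra and the modules $I_\tau$. Section~\ref{secIrred} proves Theorem~\ref{introCriterion}, and Section~\ref{secSize2} proves Theorem~\ref{introMain}. Appendix~\ref{appExample} contains the example in size $3$.

\section{Hecke algebras and their principal series}\label{secAlgebra}

In this section we fix notation and record the first consequences of the Bernstein-Lusztig relations.

\subsection{Weyl group and coroots}

Fix a Kac-Moody matrix $(a_{s,t})_{s,t\in S}$ with $S$ finite, and a free $\Z$-module $Y$ of finite rank. Fix linearly independent families $(\alpha_s^\vee)_{s\in S}$ in $Y$ and $(\alpha_s)_{s\in S}$ in $\Hom(Y,\Z)$ with $\alpha_t(\alpha_s^\vee)=a_{s,t}$. We identify $s$ with the involution $\lambda\mapsto\lambda-\alpha_s(\lambda)\alpha_s^\vee$ of $Y$. These involutions generate a Coxeter group $W\subset \mathrm{GL}(Y)$, with length function $\ell$.

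Let $\Phi^\vee=\{w\alpha_s^\vee\mid w\in W,\ s\in S\}=\Phi^\vee_+\sqcup-\Phi^\vee_+$ be the set of real coroots. The \textbf{reflection} attached to $\beta=w\alpha_s^\vee$ is $r_\beta=wsw^{-1}$. Put $N(w)=\{\beta\in\Phi^\vee_+\mid w\beta\notin\Phi^\vee_+\}$. Call $\lambda\in Y$ \textbf{dominant} if $\alpha_s(\lambda)\geq0$ for all $s$. The dominant elements generate the group $Y$. We use two standard facts (see \cite[1.3 and 1.4]{Kum}).
\begin{itemize}
\item[(W1)] The map $\beta\mapsto r_\beta$ is a bijection from $\Phi^\vee_+$ to the set of reflections, and $\beta\in\Phi^\vee_+$ lies in $N(w)$ if and only if $\ell(wr_\beta)<\ell(w)$. If $w=s_k\cdots s_1$ is reduced, then $N(w)$ consists of the $k$ distinct coroots $s_1\cdots s_{j-1}\alpha_{s_j}^\vee$, $1\le j\le k$.
\item[(W2)] The stabilizer of a dominant $\lambda$ is generated by the $s\in S$ with $\alpha_s(\lambda)=0$.
\end{itemize}
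As the $\alpha_s$ are independent, (W2) shows that for each $s\in S$ some $\lambda\in Y$ has stabilizer $\{1,s\}$. By conjugation, the same holds for every reflection in place of $s$.

\subsection{The Bernstein-Lusztig relations}

Let $\F$ be a field of characteristic $0$. Let $\F[Y]=\bigoplus_\lambda\F Z^\lambda$ be the group algebra of $Y$ and $\F(Y)$ its fraction field. The group $W$ acts on both by ${}^wZ^\lambda=Z^{w\lambda}$.

Choose $\sigma_s,\sigma_s'\in\F^*$ such that $\sigma_s=\sigma_s'$ if $\alpha_s(Y)=\Z$, and $\sigma_s=\sigma_s'=\sigma_t=\sigma_t'$ if $s\ne t$ and $st$ has finite odd order. Conjugate elements of $S$ then have the same parameters. So for $\beta\in W\alpha_s^\vee$ we may put
\[
q_s=\sigma_s^2,\qquad
\zeta_\beta=\frac{(1-\sigma_s\sigma_s'Z^{-\beta})(1+\sigma_s\sigma_s'^{-1}Z^{-\beta})}{1-Z^{-2\beta}},\qquad
\zeta_s=\zeta_{\alpha_s^\vee}.
\]
One has
\begin{equation}\label{eqZeta}
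{}^w\zeta_\beta=\zeta_{w\beta},\qquad \zeta_\beta+\zeta_{-\beta}=1+q_s,\qquad \zeta_\beta\,(\theta-{}^{r_\beta}\theta)\in\F[Y]\quad(\theta\in\F[Y]).
\end{equation}
For the last property, take $\beta=\alpha_s^\vee$ and note that $Z^\lambda-Z^{s\lambda}=Z^\lambda(1-Z^{-\alpha_s(\lambda)\beta})$. Either $\sigma_s=\sigma'_s$ and the denominator of $\zeta_\beta$ reduces to $1-Z^{-\beta}$, or $\alpha_s(\lambda)$ is always even.

The \textbf{Bernstein-Lusztig-Hecke algebra} $\HH$ is the associative $\F$-algebra which contains $\F[Y]$, is a free right $\F[Y]$-module with basis $(T_w)_{w\in W}$, where $T_1=1$, and satisfies
\begin{gather}
T_sT_w=T_{sw}\ \text{ if }\ell(sw)>\ell(w),\qquad (T_s-q_s)(T_s+1)=0,\label{eqHecke}\\
\theta\, T_s=T_s\,{}^s\theta+(q_s-\zeta_s)(\theta-{}^s\theta)\qquad(\theta\in\F[Y]).\label{eqBL}
\end{gather}
It exists by \cite[Theorem 6.2]{BGR}. In the notation of \cite{Heb}, $\HH={}^{\mathrm{BL}}\HH_\F$, $T_s=\sigma_sH_s$ and $q_s-\zeta_s=\sigma_sQ_s(Z)$. Induction on $\ell(w)$ using \eqref{eqBL} gives
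\begin{equation}\label{eqTriangular}
\theta\,T_w\in T_w\,{}^{w^{-1}}\theta+\sum_{\ell(u)<\ell(w)}T_u\,\F[Y].
\end{equation}

\subsection{Zeros and poles}\label{subZeros}

Let $T_\F=\Hom(Y,\F^*)$, with the action $(w\tau)(\lambda)=\tau(w^{-1}\lambda)$. Elements of $\F[Y]$ are functions on $T_\F$, with $Z^\lambda(\tau)=\tau(\lambda)$, so that $({}^{w^{-1}}\theta)(\tau)=\theta(w\tau)$. Let $\m_\tau\subset\F[Y]$ be the ideal of functions vanishing at $\tau$.

Given a basis $(y_j)$ of $Y$, substitute $Z^{y_j}=\tau(y_j)(1+t_j)$. For $\theta\in\F[Y]\setminus\{0\}$, let $\ord_\tau(\theta)$ be the lowest degree occurring in the resulting power series in the $t_j$. This order is additive on products, so it extends to $\F(Y)^*$. It is positive on $\m_\tau\setminus\{0\}$. Since $\F$ has characteristic $0$, the constant and linear terms show that for $\mu\neq\nu$,
\begin{equation}\label{eqBinomial}
\ord_\tau(Z^\mu-Z^\nu)=\begin{cases}0&\text{if }\tau(\mu)\neq\tau(\nu),\\ 1&\text{if }\tau(\mu)=\tau(\nu).\end{cases}
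\end{equation}

Write $\zeta_\beta$ in lowest terms as a fraction in the single variable $Z^{-\beta}$. We call $\tau$ a \textbf{zero} of $\zeta_\beta$ if the numerator vanishes at $\tau$, and a \textbf{pole} if the denominator does. These cannot happen together, so they mean $\ord_\tau(\zeta_\beta)>0$ and $\ord_\tau(\zeta_\beta)<0$ respectively. Set
\begin{gather*}
\U_\F=\{\tau\in T_\F\mid \tau\text{ is a zero of no }\zeta_\beta,\ \beta\in\Phi^\vee\},\qquad W_\tau=\{w\in W\mid w\tau=\tau\},\\
\Rt=\{r_\beta\mid\tau\text{ is a pole of }\zeta_\beta\},\qquad \Wt=\langle\Rt\rangle.
\end{gather*}
By \eqref{eqZeta}, the set $\U_\F$ is $W$-stable, $R_{(w\tau)}=w\Rt w^{-1}$, and $\zeta_\beta$ and $\zeta_{-\beta}$ have the same poles. The last part of \eqref{eqZeta} also shows that every $\theta-{}^{r_\beta}\theta$ vanishes at a pole of $\zeta_\beta$. Hence $\Wt\subset W_\tau$.

For a split group, $\sigma_s=\sigma_s'=\sqrt q$ and $\zeta_\beta=(1-qZ^{-\beta})/(1-Z^{-\beta})$. Then $\Wt$ is the group of the introduction, and $\tau\in\U_\C$ is condition (K2).

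\subsection{Principal series representations}

For $\tau\in T_\F$, let $I_\tau=\HH/\HH\m_\tau$ and let $v_\tau$ be the class of $1$. The vectors $T_wv_\tau$ form a basis of $I_\tau$. For an $\HH$-module $M$ and $\chi\in T_\F$, put $M(\chi)=\{x\in M\mid \theta x=\theta(\chi)x\text{ for all }\theta\in\F[Y]\}$. Evaluation at $v_\chi$ is an isomorphism
\begin{equation}\label{eqFrobenius}
\Hom_\HH(I_\chi,M)\simeq M(\chi).
\end{equation}

\begin{lemma}\label{lemWeights}
\begin{enumerate}
\item Let $x=\sum c_uT_uv_\tau\in I_\tau(\chi)$ be nonzero, and let $w$ have maximal length among the $u$ with $c_u\neq0$. Then $\chi=w\tau$.
\item Every nonzero submodule of $I_\tau$ contains a nonzero element of $I_\tau(w\tau)$ for some $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqTriangular}, the coefficient of $T_wv_\tau$ in $\theta x$ is $\theta(w\tau)c_w$, which gives (1). Next, list the basis vectors by increasing length. By \eqref{eqTriangular}, the span of each initial segment is $\F[Y]$-stable. The first of these spans to meet a given nonzero submodule nontrivially meets it in an $\F[Y]$-stable line. With (1), this gives (2).
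\end{proof}

\begin{remark}
The Iwahori-Hecke algebra itself is a subalgebra of $\HH$ containing the $T_w$ and the $Z^\lambda$ with $\lambda$ dominant. It has the same submodules in $I_\tau$ as $\HH$. Indeed, such a submodule is a union of finite dimensional $Z^\lambda$-stable spaces, by \eqref{eqTriangular}. The injective operator $Z^\lambda$ is bijective on each of them, so the submodule is stable under $Z^{-\lambda}$. We may therefore work with $\HH$ throughout.
\end{remark}

\section{Irreducibility of $I_\tau$ in arbitrary size}\label{secIrred}

In Subsection~\ref{subIntertwiners} we compare $I_\tau$ with the modules $I_{w\tau}$. In Subsection~\ref{subForm} we introduce the linear form $\eps_\tau$ and use it to characterize irreducibility. In Subsection~\ref{subNecessary} we show that (K1) is necessary. The arguments which do not involve $\eps_\tau$ are those of \cite[Section 4]{Heb}, shortened by specializing the intertwiners from the start.

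\subsection{Intertwining operators}\label{subIntertwiners}

Let $s\in S$, and let $\chi\in T_\F$ not be a pole of $\zeta_s$. Then $s\chi$ is not a pole either. Put $F_s(\chi)=T_s-q_s+\zeta_s(\chi)$. Relation \eqref{eqBL} gives $\theta F_s(\chi)v_\chi=\theta(s\chi)F_s(\chi)v_\chi$. So there is a nonzero morphism
\[
\phi_{s,\chi}:I_{s\chi}\to I_\chi,\qquad hv_{s\chi}\mapsto hF_s(\chi)v_\chi .
\]
We have $(T_s-q_s)^2=-(1+q_s)(T_s-q_s)$ and $\zeta_s(\chi)+\zeta_s(s\chi)=1+q_s$. Hence both composites of $\phi_{s,\chi}$ and $\phi_{s,s\chi}$ are multiplication by the scalar
\begin{equation}\label{eqScalar}
F_s(\chi)F_s(s\chi)=\zeta_s(\chi)\zeta_s(s\chi).
\end{equation}

\begin{lemma}\label{lemU}
\begin{enumerate}
\item If $\tau\in\U_\F$, then $I_{w\tau}\simeq I_\tau$ for all $w\in W$.
\item If $I_\tau$ is irreducible, then $\tau\in\U_\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in S$, and suppose that $\chi\in\U_\F$ or that $I_\chi$ is irreducible. We claim that $I_{s\chi}\simeq I_\chi$ and that $\chi$ is not a zero of $\zeta_s$.

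If $\chi$ is a pole of $\zeta_s$, then $s\chi=\chi$ and the claim is clear. Otherwise it suffices to see that the scalar \eqref{eqScalar} is nonzero. If $\chi\in\U_\F$, this holds by definition. If $I_\chi$ is irreducible, then $\phi_{s,\chi}$ is onto, so $\phi_{s,s\chi}\circ\phi_{s,\chi}\neq0$. This proves the claim.

By induction on $\ell(w)$, either hypothesis of the lemma now implies that $I_{w\tau}\simeq I_\tau$ and that $w\tau$ is a zero of no $\zeta_s$, for all $w\in W$. The latter means that $\tau\in\U_\F$.
\end{proof}

\subsection{The spherical form and an irreducibility criterion}\label{subForm}

The span of the $T_w$ is the Hecke algebra of $(W,S)$. It has a character $T_w\mapsto q_w$ sending each $T_s$ to $q_s$. Define
\[
\eps:\HH\to\F[Y],\qquad \eps\Big(\sum_w T_w\theta_w\Big)=\sum_w q_w\theta_w .
\]
This map is right $\F[Y]$-linear, and $\eps(T_wh)=q_w\eps(h)$ for $h\in\HH$. It induces the \textbf{spherical form}
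\[
\eps_\tau:I_\tau\to\F,\qquad \eps_\tau(hv_\tau)=\eps(h)(\tau).
\]

\begin{theorem}\label{thmCriterion}
For $\tau\in T_\F$, the following conditions are equivalent:
\begin{enumerate}
\item $I_\tau$ is irreducible;
\item $\tau\in\U_\F$ and $\eps_\tau$ is injective on $I_\tau(\tau)$;
\item $\tau\in\U_\F$ and $I_\tau(\tau)=\F v_\tau$;
\item $\tau\in\U_\F$ and $\End_\HH(I_\tau)=\F\,\mathrm{Id}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $\tau\in\U_\F$ by Lemma~\ref{lemU}. Let $x\in I_\tau(\tau)$ satisfy $\eps_\tau(x)=0$. Then $\eps_\tau(T_w\theta x)=q_w\theta(\tau)\eps_\tau(x)=0$ for all $w$ and $\theta$. So the submodule $\HH x$ lies in $\ker\eps_\tau$, which does not contain $v_\tau$. Hence $x=0$, which proves (2).

Clearly (2) implies (3), and (3) implies (4) by \eqref{eqFrobenius}.

Assume (4). By Lemma~\ref{lemWeights} and \eqref{eqFrobenius}, a nonzero submodule of $I_\tau$ contains the image of a nonzero morphism $I_{w\tau}\to I_\tau$, for some $w$. As $I_{w\tau}\simeq I_\tau$, condition (4) forces this morphism to be an isomorphism. This proves (1).
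\end{proof}

\begin{corollary}\label{corMatsumoto}
If $W_\tau=\{1\}$, then $I_\tau$ is irreducible if and only if $\tau\in\U_\F$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemWeights}~(1), $I_\tau(\tau)=\F v_\tau$.
\end{proof}

\subsection{The condition on the stabilizer}\label{subNecessary}

\begin{proposition}\label{propNecessary}
If $I_\tau$ is irreducible, then $W_\tau=\Wt$.
\end{proposition}

\begin{proof}
Otherwise, take $w\in W_\tau\setminus\Wt$ of minimal length. If $\tau$ were a pole of $\zeta_\beta$ with $\beta\in N(w)$, then $wr_\beta$ would be a shorter element of $W_\tau\setminus\Wt$. So there is no such $\beta$.

Let $w=s_k\cdots s_1$ be reduced, and put $\chi_j=s_j\cdots s_1\tau$, so that $\chi_0=\chi_k=\tau$. By (W1), $\chi_{j-1}$ is not a pole of $\zeta_{s_j}$. Thus $\phi_{s_1,\chi_0}\circ\cdots\circ\phi_{s_k,\chi_{k-1}}$ is a well-defined endomorphism of $I_\tau$. It sends $v_\tau$ to $F_{s_k}(\chi_{k-1})\cdots F_{s_1}(\chi_0)v_\tau$, in which $T_wv_\tau$ has coefficient $1$. So it is not a scalar, which contradicts Theorem~\ref{thmCriterion}.
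\end{proof}

\section{Kato's criterion in size $2$}\label{secSize2}

It remains to prove that $\eps_\tau$ is injective on $I_\tau(\tau)$ under Kato's conditions. Subsection~\ref{subRelations} expresses $\eps$ through automorphisms of $\F[Y]$ and describes the elimination step. Subsection~\ref{subDihedral} counts the steps that are needed, and is the only place where the size of the matrix matters. Subsection~\ref{subProof} concludes.

\subsection{Relations between automorphisms of $\F[Y]$}\label{subRelations}

For $w\in W$, put $\zeta_w=\prod_{\beta\in N(w)}\zeta_\beta$.

\begin{lemma}\label{lemLeading}
For each $w\in W$ there are $b_u\in\F(Y)$ such that, for all $\theta\in\F[Y]$,
\[
\eps(\theta T_w)=\zeta_w\;{}^{w^{-1}}\theta+\sum_{\ell(u)<\ell(w)}b_u\;{}^{u^{-1}}\theta .
\]
\end{lemma}

\begin{proof}
By \eqref{eqBL}, $\eps(\theta T_s)=\zeta_s\,{}^s\theta+(q_s-\zeta_s)\theta$. Since $\eps(T_u\theta T_s)=q_u\eps(\theta T_s)$, we get
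\[
\eps(hT_s)=\zeta_s\;{}^s\eps(h)+(q_s-\zeta_s)\,\eps(h)\qquad(h\in\HH).
\]
If $\ell(ws)>\ell(w)$, then $\zeta_{ws}=\zeta_s\,{}^s\zeta_w$ by (W1). Take $h=\theta T_w$ and use induction on $\ell(w)$.
\end{proof}

A finitely supported family $(a_u)_{u\in W}$ in $\F(Y)$ will be called a \textbf{relation at $\tau$} if
\[
\sum_u a_u\;{}^{u^{-1}}\theta\in\m_\tau\qquad\text{for all }\theta\in\F[Y].
\]

\begin{lemma}\label{lemElimination}
If $(a_u)$ is a relation at $\tau$ and $\lambda,\mu\in Y$, then $\big(a_u(Z^{u^{-1}\lambda}-Z^\mu)\big)$ is a relation at $\tau$.
\end{lemma}

\begin{proof}
From the sum attached to $Z^\lambda\theta$, subtract $Z^\mu$ times the sum attached to $\theta$.
\end{proof}

Thus one step removes all the terms for which $u^{-1}\lambda=\mu$. If $\lambda$ is fixed by a reflection $r$, it removes $u$ and $ru$ together.

\subsection{Counting in a dihedral group}\label{subDihedral}

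Assume that $|S|=2$, so that $W$ is a finite or infinite dihedral group. Its elements of even length form a cyclic group. Its elements of odd length are its reflections, and each of them acts on that cyclic group by inversion.

\begin{lemma}\label{lemPairing}
Suppose that $W_\tau=\Wt$ and that $\Rt$ contains some $s\in S$. Let $w\in W_\tau$, and let $d$ be the number of $\beta\in N(w)$ such that $\tau$ is a pole of $\zeta_\beta$. Then
\[
D=\{u\in W_\tau\mid \ell(u)\le\ell(w),\ u\neq w\}
\]
can be partitioned into $d$ blocks, each of the form $\{u\}$ or $\{u,ru\}$ with $r$ a reflection.
\end{lemma}

\begin{proof}
We first check that every reflection in $W_\tau$ belongs to $\Rt$. These reflections form the coset $Cs$, where $C$ is the cyclic group of even elements of $W_\tau$. The subgroup $C^2$ of squares has index at most $2$ in $C$. The set $\Rt$ is stable under conjugation by $c\in C$, which acts on $Cs$ as left multiplication by $c^2$. So $\Rt$ is either $Cs$ or $C^2s$. In the second case $W_\tau=\Wt=C^2\cup C^2s$, so $C=C^2$. In both cases $\Rt=Cs$.

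Split $D=D^+\sqcup D^-$ according as $\ell(w)-\ell(u)$ is even or odd. By the first paragraph, $D^-$ consists of the $wr$ with $r\in\Rt$ and $\ell(wr)<\ell(w)$. So $|D^-|=d$ by (W1).

Let $u\in D^+\cup\{w\}$. Then $su\in D^-$, unless $\ell(u)=\ell(w)$ and $\ell(su)>\ell(u)$. At most one $u$ is exceptional in this way, since it must be given by the alternating word of length $\ell(w)$ which does not begin with $s$. Therefore $|D^+|\le|D^-|$.

Match the elements of $D^+$ with distinct elements of $D^-$, and leave the other elements of $D^-$ as singletons. This gives $d$ blocks. Two matched elements have lengths of opposite parity, so they differ by a reflection.
\end{proof}

\subsection{Proof of the criterion}\label{subProof}

\begin{theorem}\label{thmMain}
Suppose that $|S|=2$, and let $\tau\in T_\F$. The module $I_\tau$ is irreducible if and only if $\tau\in\U_\F$ and $W_\tau=\Wt$.
\end{theorem}

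\begin{proof}
The conditions are necessary by Lemma~\ref{lemU} and Proposition~\ref{propNecessary}. Assume that they hold. If $W_\tau=\{1\}$, Corollary~\ref{corMatsumoto} applies. Otherwise $\Rt$ is nonempty. By Lemma~\ref{lemU} we may replace $\tau$ with a conjugate, and so assume that $\Rt$ meets $S$.

By Theorem~\ref{thmCriterion}, it suffices to rule out a nonzero $x\in I_\tau(\tau)$ with $\eps_\tau(x)=0$. Given such an $x$, write $x=hv_\tau$ with $h=\sum c_uT_u$ and $c_u\in\F$. Let $w$ be of maximal length with $c_w\neq0$. By Lemma~\ref{lemWeights}, $w\in W_\tau$. Put $E=\{u\in W\mid\ell(u)\le\ell(w)\}$. Lemma~\ref{lemLeading} provides $a_u\in\F(Y)$ such that
\[
\eps(\theta h)=\sum_{u\in E}a_u\;{}^{u^{-1}}\theta\quad(\theta\in\F[Y]),\qquad a_w=c_w\zeta_w .
\]
The left side lies in $\F[Y]$, and its value at $\tau$ is $\eps_\tau(\theta x)=\theta(\tau)\eps_\tau(x)=0$. So $(a_u)$ is a relation at $\tau$.

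Partition $E\setminus\{w\}$ into the singletons $\{u\}$ with $u\notin W_\tau$ and the $d$ blocks of Lemma~\ref{lemPairing}. For each block $B$, choose $\lambda_B\in Y$ as follows.
\begin{itemize}
\item If $B=\{u\}$ with $u\notin W_\tau$, then $u\tau\neq w\tau$. Take $\lambda_B$ with $\tau(u^{-1}\lambda_B)\neq\tau(w^{-1}\lambda_B)$.
\item If $B=\{u\}$ with $u\in W_\tau$, take $\lambda_B$ not fixed by $wu^{-1}$.
\item If $B=\{u,ru\}$, take $\lambda_B$ with stabilizer $\{1,r\}$. It is not fixed by $wu^{-1}$, because $w\notin B$.
\end{itemize}
In each case, $\mu_B=u^{-1}\lambda_B$ is the same for all $u\in B$, and $\mu_B\neq w^{-1}\lambda_B$.

Apply Lemma~\ref{lemElimination} once for each pair $(\lambda_B,\mu_B)$. The resulting relation has only one nonzero term, that of $w$. Evaluating it on $\theta=1$ gives
\[
c_w\,\zeta_w\prod_B\big(Z^{w^{-1}\lambda_B}-Z^{\mu_B}\big)\in\m_\tau\setminus\{0\}.
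\]
Consider the order of this element at $\tau$. Since $\tau\in\U_\F$, no factor of $\zeta_w$ has a zero at $\tau$, and $d$ of them have a pole there. So $\ord_\tau(\zeta_w)\le-d$. By \eqref{eqBinomial}, the blocks of the first kind contribute $0$, and each of the $d$ others contributes at most $1$. The total order is at most $0$, which is impossible for an element of $\m_\tau$.
\end{proof}

\paragraph{Comments on the proof}
For finite $W$, Kato \cite{Kat} decides when the spherical vector, a weighted sum of all the $T_wv_\tau$, generates $I_\tau$. This sum makes no sense for infinite $W$, which is noted in \cite[4.6]{Heb} as an obstacle to adapting his proof. The form $\eps_\tau$ is the dual object, and it always exists. It also replaces the theorem of Amitsur used in \cite{Heb} to prove Theorem~\ref{thmCriterion} over $\C$.

The maps $\theta\mapsto\eps(\theta T_s)$ are the Demazure-Lusztig operators \cite{Lus}, and the product $\zeta_w$ also appears in \cite{Ree} and \cite{Heb}. Lemma~\ref{lemElimination} is the inductive step in the Dedekind-Artin proof of the independence of characters. The strategy was suggested by the fact that the rational cohomology of a Kac-Moody flag variety of rank $2$ is generated in degree $2$ (see \cite[Section 10]{Kit}), although this fact is not used.

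\appendix

\section{A counterexample in size $3$}\label{appExample}

This appendix shows that the hypothesis on the size cannot be dropped from Theorem~\ref{thmMain}. Let $S=\{s_1,s_2,s_3\}$, and suppose that all off-diagonal entries of the matrix equal $-m$, where $m\geq1$. The case $m=1$ is the affine type $A_2^{(1)}$. Take all the $\sigma_s,\sigma_s'$ equal to $\sqrt q$, with $q\neq1$, and write $T_i=T_{s_i}$.

\begin{proposition}
The trivial character $\tau$ satisfies $\tau\in\U_\F$ and $W_\tau=\Wt$, but $I_\tau$ is reducible.
\end{proposition}

\begin{proof}
The trivial character is a pole of every $\zeta_\beta$, so $\tau\in\U_\F$ and $\Wt=W=W_\tau$. Put $v=v_\tau$ and
\[
x=\big([T_1,T_2]+[T_2,T_3]+[T_3,T_1]\big)v .
\]
The six products $s_is_j$ with $i\neq j$ are distinct and have length $2$, so $x\notin\F v$. By Theorem~\ref{thmCriterion}, it suffices to show that $Z^\lambda x=x$ for every dominant $\lambda$.

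Put $c=q-1$ and $n_i=\alpha_{s_i}(\lambda)\geq 0$. Relation \eqref{eqBL} reads
\[
Z^\lambda T_i=T_iZ^{s_i\lambda}+c\sum_{k=0}^{n_i-1}Z^{\lambda-k\alpha_{s_i}^\vee}.
\]
In the same way, $Z^\mu T_jv=T_jv+c\,\alpha_{s_j}(\mu)v$ whenever $\alpha_{s_j}(\mu)\geq0$. For $i\neq j$ we have $\alpha_{s_j}(\lambda-k\alpha_{s_i}^\vee)=n_j+mk$, and therefore
\[
(Z^\lambda-1)T_iT_jv=c(n_j+mn_i)T_iv+c\,n_iT_jv+c^2\Big(n_in_j+m\binom{n_i}{2}\Big)v .
\]
It follows that
\[
(Z^\lambda-1)[T_i,T_j]v=y_i-y_j,\qquad\text{where } y_i=mc\,n_iT_iv+mc^2\binom{n_i}{2}v .
\]
Summing over $(i,j)=(1,2),(2,3),(3,1)$ gives $(Z^\lambda-1)x=0$.
\end{proof}

\end{document}
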